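\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\P{{\mathbb P}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\cC{{\mathcal C}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\noindent
{\Large\bf A short proof of the stochastic regularity of distorted Brownian motions}

\bigskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small{\bf Abstract.}
Shin and Trutnau showed that distorted Brownian motions with singular drift and
skew or normal reflection solve their stochastic differential equation from every
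point of an explicit state space. We give a short proof which treats Muckenhoupt
weights and weakly differentiable weights at once. The drift potentials are bounded
by a truncation argument, and the equation is then read off from the Revuz
correspondence and L\'evy's theorem. The identification needs no Fukushima
decomposition, no kernel estimates and no gluing of local times. For the weights
$\|x\|^{\alpha}$ with skew reflection it also admits the origin as a starting point
for all $\alpha\in(1-d,d)$.}

\section{Introduction}

Let $m=\psi\,dx$ be a measure on a set $E\subset\R^d$. The distorted Brownian motion
with weight $\psi$ is the diffusion $X$ that belongs to the Dirichlet form
\begin{equation}\label{form}
\E(f,g)=\frac12\int_E\nabla f\cdot\nabla g\,dm .
\end{equation}
If the distribution $\nu=\frac12\nabla(1_E\psi)$ is a measure, one expects that
\begin{equation}\label{sde}
X_t=x+W_t+A^{\nu}_t ,
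\end{equation}
where $W$ is a Brownian motion and $A^\nu$ is the additive functional with Revuz
measure $\nu$. The absolutely continuous part of $\nu$ produces a drift. Jumps of
$\psi$ and the boundary of $E$ produce reflection terms. General theory gives
(\ref{sde}) for $x$ outside an unspecified set of capacity zero (see
\cite[Chapter 5]{FOT}, \cite{Fu99}, \cite{Tr}). For constant $\psi$ on nonsmooth
domains this set was removed in \cite{BH}, \cite{FT}.

The main result of Shin and Trutnau \cite{ST} is that (\ref{sde}) holds for
\emph{every} $x\in E$, for large classes of singular weights, when the transition
function is absolutely continuous. They state it for Muckenhoupt weights
(Theorem 3.4, with the concrete cases Theorems 3.9 and 3.14), for weakly
differentiable weights on $\R^d$ (Theorem 4.4), and for normal reflection in a
Lipschitz domain (Theorem 5.12). Their proofs rest on the strict Fukushima
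decomposition \cite[Theorem 5.5.5]{FOT}, and hence on the theory of additive
functionals of finite and zero energy. In the cases with reflection its hypotheses
are checked by comparing resolvent kernels with Riesz kernels. For normal reflection
this takes Nash inequalities and Davies' method on each set of a Lipschitz exhaustion
of $E$, after which the local times of the part processes have to be glued. The same
program is followed in \cite{ST2} and in the survey \cite{ST3}.

Our proof has two parts. First we bound a potential $u$ by testing its defining
equation with $(u-k)^+$ (Lemma \ref{l;trunc}). For normal reflection, the only
estimates this asks for are the Sobolev and trace inequalities. Then we observe that,
by integration by parts, every test function is a difference of bounded potentials.
The probabilistic formula for a bounded potential extends from almost every to every
starting point by a small time shift (Lemma \ref{l;af}). This solves a martingale
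problem at every point (Lemma \ref{l;mart}), and L\'evy's theorem gives (\ref{sde})
(Theorem \ref{t;main}).

The ingredients are classical. The truncation is Stampacchia's \cite{Sta}, in the
differential form of \cite[Chapter II, \S5]{LU}. Stampacchia's method was applied to
resolvents of reflecting diffusions in \cite{FT}. The time shift is Fukushima's device
from \cite[Theorem 5.1.6]{FOT}, and we include its proof. The closest earlier work is
that of Baur and Grothaus \cite{BG}, who also treat potentials as weak solutions
instead of estimating kernels, and also pass through martingales for smooth test
functions. They use elliptic regularity up to the boundary and need the boundary to be
$C^2$ outside a set of capacity zero. Our point is that neither regularity of the
potentials nor a decomposition theorem is needed.

Section \ref{s2} contains the general argument. In Section \ref{s3} we deduce
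\cite[Theorem 3.4]{ST}, and in Section \ref{s4} we deduce
\cite[Theorems 4.4 and 5.12]{ST}. Section \ref{s31} is not needed for these three
theorems. It recovers the concrete skew reflected examples of \cite{ST} and removes
their restriction on the starting point. A heat kernel bound appears only there, and
only to construct the process.

\section{Preliminaries and the pointwise identification}\label{s2}

\subsection{Setting}

Let $d\ge2$, let $E\subset\R^d$ be locally compact, and let $m=\psi\,dx$ be a Radon
measure on $E$ with full support. Let $\cC$ consist of the restrictions to $E$ of those
$f\in C_0^\infty(\R^d)$ for which $\supp(f)\cap E$ is compact. We assume that
(\ref{form}) is closable on $\cC$ in $L^2(E,m)$. Its closure $(\E,D(\E))$ is a regular,
strongly local Dirichlet form, with semigroup $(T_t)$ and capacity $\capa$. We put
$\E_1=\E+(\cdot,\cdot)_{L^2(m)}$ and $\|v\|_{D(\E)}=\E_1(v,v)^{1/2}$. Elements of
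$D(\E)$ are always taken quasi-continuous. We write $B_s(y)$ for Euclidean balls,
$B_s=B_s(0)$, and $c$ for constants which may change from line to line. In this
section we assume the absolute continuity condition

\begin{itemize}
\item[\bf(H)] There is a Hunt process $(X_t,\F_t,\theta_t,\P_x)$ on $E$, with lifetime
$\zeta$ and cemetery $\dagger$, whose transition function $(P_t)$ is a version of
$(T_t)$ and satisfies $P_t(x,\cdot)\ll m$ for all $x\in E$, $t>0$.
\end{itemize}
Functions vanish at $\dagger$. If an event $\Gamma$ has $\P_y(\Gamma)=1$ for $m$-a.e.\
$y$ and for $y=\dagger$, then (H) and the Markov property give
\begin{equation}\label{shift}
\P_x(\theta_\varepsilon^{-1}\Gamma)=1\qquad\text{for all }x\in E,\ \varepsilon>0 .
\end{equation}
Recall that a positive continuous additive functional (PCAF) has a defining set
$\Lambda$, with $\theta_t\Lambda\subset\Lambda$ and $\P_x(\Lambda)=1$ for q.e.\ $x$. On
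$\Lambda$ it starts at $0$ and is continuous, additive, finite before $\zeta$ and
constant after $\zeta$. We may assume $\{\zeta=0\}\subset\Lambda$. The PCAF is
\emph{strict} if $\P_x(\Lambda)=1$ for all $x$.

We use three textbook facts. None of them concerns individual starting points.

\begin{itemize}
\item[(F1)] \cite[Sections 2.1, 2.2]{FOT}. For compact $K$, $\capa(K)$ is the infimum of
$\E_1(v,v)$ over $v\in\cC$ with $v\ge1$ on $K$. Convergent sequences in $D(\E)$ have
q.e.\ convergent subsequences, and an $m$-a.e.\ inequality between quasi-continuous
functions holds q.e. The class $S_0$ consists of the positive Radon measures $\mu$ with
$\int|v|\,d\mu\le c\|v\|_{D(\E)}$ on $D(\E)\cap C_0(E)$. Such a $\mu$ charges no set of
capacity zero and has a potential $0\le U_1\mu\in D(\E)$, defined by
\[
\E_1(U_1\mu,v)=\int v\,d\mu,\qquad v\in D(\E).
\]
\item[(F2)] \cite[Section 5.1, in particular Theorems 5.1.3, 5.1.4]{FOT}. A positive
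Radon measure $\mu$ which charges no set of capacity zero is the Revuz measure of a
PCAF $B$, unique $\P_y$-a.s.\ for q.e.\ $y$. If $f\ge0$ and $f\mu\in S_0$, then
\[
\EE_y\int_0^\infty e^{-t}f(X_t)\,dB_t=U_1(f\mu)(y)\qquad\text{for $m$-a.e. }y .
\]
For $\mu=gm$ one has $B_t=\int_0^tg(X_s)\,ds$.
\item[(F3)] \cite[Theorem 4.5.3]{FOT}. For $m$-a.e.\ starting point, the path is a.s.\
continuous from $[0,\infty)$ into the one-point compactification $E\cup\{\dagger\}$.
\end{itemize}
By (\ref{shift}) and right continuity at time $0$, (F3) holds for every starting
point. In the same way, if $\E$ is conservative, then $\P_x(\zeta=\infty)=1$ for every
$x\in E$.

As usual, $S_{00}$ is the set of finite $\mu\in S_0$ with $U_1\mu\in L^\infty(m)$. We put
\[
\cS:=\{\mu\ |\ 1_K\mu\in S_{00}\text{ for every compact }K\subset E\}.
\]
We have $m\in\cS$, since $U_1(1_Km)\le1$. As $U_1$ is additive and positive, $\cS$ is
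closed under finite sums, and $0\le\mu'\le c\mu$ with $\mu\in\cS$ implies $\mu'\in\cS$.

\subsection{Potentials and additive functionals}

\begin{lemma}\label{l;trunc}
A finite measure $\mu$ with compact support in $E$ belongs to $S_{00}$ in each of the
following cases:
\begin{itemize}
\item[(i)] $\mu\in S_0$ and $U_1\mu\le h$ $m$-a.e.\ for some $h\in C(E)$;
\item[(ii)] for some $r>2$ we have $\|v\|_{L^r(\mu)}\le c\|v\|_{D(\E)}$ for all $v\in\cC$.
\end{itemize}
\end{lemma}
\begin{proof}
In case (ii), (F1) shows that $\mu$ charges no compact set of capacity zero, hence no
set of capacity zero. The inequality thus extends to $D(\E)$ by Fatou's lemma, and
$\mu\in S_0$.

In both cases let $u=U_1\mu$, and for $k\ge0$ put
\[
u_k=(u-k)^+,\qquad F(k)=\int u_k\,d\mu=\int_k^\infty\mu(u>s)\,ds<\infty .
\]
For $s>0$ the function $u\wedge k$ is the truncation of $u\wedge k+su_k$ at level $k$,
so its norm is not larger. Letting $s\downarrow0$ gives $\E_1(u\wedge k,u_k)\ge0$.
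Therefore
\begin{equation}\label{trunc}
\|u_k\|_{D(\E)}^2\le\E_1(u,u_k)=F(k),
\end{equation}
and it suffices to find $k$ with $F(k)=0$.

(i) We have $u\le h$ q.e., hence $\mu$-a.e. Take $k=\max_{\supp\mu}|h|$.

(ii) By H\"older's inequality and (\ref{trunc}),
\[
F(k)\le\|u_k\|_{L^r(\mu)}\,\mu(u>k)^{1-1/r}\le cF(k)^{1/2}\mu(u>k)^{1-1/r}.
\]
Thus $F^\gamma\le-cF'$ a.e., where $\gamma=\frac{r}{2r-2}<1$. So
$(F^{1-\gamma})'\le-(1-\gamma)/c$ a.e.\ as long as $F>0$, and $F$ reaches zero at a
finite $k$.
\end{proof}

\begin{lemma}\label{l;af}
Every $\mu\in\cS$ is the Revuz measure of a strict PCAF $A^\mu$, unique $\P_x$-a.s.\ for
every $x$. For bounded Borel $f\ge0$ with compact support and every $x\in E$,
\begin{equation}\label{pot}
\EE_x\int_0^\infty e^{-t}f(X_t)\,dA^\mu_t
=\lim_{\varepsilon\downarrow0}P_\varepsilon U_1(f\mu)(x)<\infty .
\end{equation}
\end{lemma}
\begin{proof}
Take $B$ from (F2), with defining set $\Lambda$. By (\ref{shift}), the set
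$\Lambda_0=\bigcap_n\theta_{1/n}^{-1}\Lambda$ has full measure under every $\P_x$. For
$\omega\in\Lambda_0$ the measures $d_tB_{t-\varepsilon}(\theta_\varepsilon\omega)$ on
$(\varepsilon,\zeta)$, $\varepsilon>0$, are consistent by additivity. They define a
measure $dA$ on $(0,\zeta)$ without atoms, and its distribution function
$A_t=\lim_{\varepsilon\downarrow0}B_{t-\varepsilon}\circ\theta_\varepsilon$, $A_0=0$, is
adapted. By the Markov property, (F2) and (H),
\[
\EE_x\int_\varepsilon^\infty e^{-t}f(X_t)\,dA_t
=e^{-\varepsilon}P_\varepsilon U_1(f\mu)(x)\le\|U_1(f\mu)\|_{L^\infty(m)} .
\]
Monotone convergence gives (\ref{pot}). Taking for $f$ the indicator of a compact
neighborhood of $x$, we see that
\[
\Lambda_1=\{\omega\in\Lambda_0\ |\ A_t(\omega)<\infty\text{ for some }t>0\}
\]
has $\P_x(\Lambda_1)=1$. We have $\theta_t\Lambda_1\subset\Lambda\subset\Lambda_1$ for
$t>0$, $A=B$ on $\Lambda$, and $A_{t+s}=A_t+B_s\circ\theta_t$ on $\Lambda_1$. Hence $A$
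is a strict PCAF with defining set $\Lambda_1$ and Revuz measure $\mu$.

By (F2) and (\ref{shift}), two such functionals have $\P_x$-a.s.\ the same increments
after any time $\varepsilon>0$. Being continuous at $0$, they coincide.
\end{proof}

For a signed Radon measure $\lambda$ with $|\lambda|\in\cS$ we put
$A^\lambda=A^{\lambda^+}-A^{\lambda^-}$ on $[0,\zeta)$. If $\lambda$ has compact support,
this makes sense for all times by (\ref{pot}). By uniqueness, $A^\lambda$ is linear in
$\lambda$ and $dA_t^{f\lambda}=f(X_t)\,dA^\lambda_t$ for bounded Borel $f$. By
construction, $A^{gm}_t=\int_0^tg(X_s)\,ds$ whenever $|g|m\in\cS$, and this integral
converges absolutely.

\subsection{The stochastic differential equation}

\begin{lemma}\label{l;mart}
Let $u\in D(\E)\cap C_0(E)$ satisfy $-\E(u,g)=\int g\,d\lambda$ for all $g\in\cC$, where
$\lambda$ has compact support and $|\lambda|\in\cS$. Then $u(X_t)-A_t^\lambda$ is a
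continuous local martingale under $\P_x$ for every $x\in E$.
\end{lemma}
\begin{proof}
Put $\mu=um-\lambda$. Then $\E_1(u,g)=\int g\,d\mu$ on $\cC$, so that
$u=U_1\mu^+-U_1\mu^-$ $m$-a.e. By (\ref{pot}), (H) and the continuity of $u$,
\[
\EE_x\int_0^\infty e^{-s}\,dA^\mu_s=\lim_{\varepsilon\downarrow0}P_\varepsilon u(x)=u(x)
\qquad\text{for every }x .
\]
By the Markov property,
\[
M_t:=e^{-t}u(X_t)+\int_0^te^{-s}\,dA_s^\mu
=\EE_x\Big[\int_0^\infty e^{-s}\,dA^\mu_s\,\Big|\,\F_t\Big]
\]
is a continuous martingale. Finally $\int_0^te^s\,dM_s=u(X_t)-u(x)-A^\lambda_t$.
\end{proof}

\begin{thm}\label{t;main}
Assume (H). Let $\nu=(\nu^1,\dots,\nu^d)$ consist of signed Radon measures with
$|\nu^j|\in\cS$ and
\begin{equation}\label{ibp}
-\frac12\int_E\partial_jg\,dm=\int_Eg\,d\nu^j,\qquad g\in\cC,\quad j=1,\dots,d .
\end{equation}
Then for every $x\in E$, $\P_x$-a.s.,
\[
X_t=x+W_t+\big(A^{\nu^1}_t,\dots,A^{\nu^d}_t\big),\qquad t<\zeta ,
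\]
where $W$ is a standard $d$-dimensional Brownian motion starting from zero (on an
enlarged space if $\P_x(\zeta<\infty)>0$).
\end{thm}
\begin{proof}
Let $u,g\in\cC$. Apply (\ref{ibp}) to $g\,\partial_ju$ and sum over $j$. This gives
$-\E(u,g)=\int g\,d\lambda$ with $\lambda=\frac12\Delta u\,m+\nabla u\cdot\nu$. By Lemma
\ref{l;mart},
\[
u(X_t)-\frac12\int_0^t\Delta u(X_s)\,ds-\sum_j\int_0^t\partial_ju(X_s)\,dA_s^{\nu^j}
\]
is a local martingale. Let $\tau$ be the exit time from a relatively compact open
neighborhood $V$ of $x$ in $E$. Choose $u(y)=y_i$, and then $u(y)=y_iy_j$, near
$\overline V$. We find that $W^i_t:=X^i_t-x_i-A_t^{\nu^i}$ and
\[
X^i_tX^j_t-\delta_{ij}t-\int_0^tX^i_s\,dA_s^{\nu^j}-\int_0^tX^j_s\,dA_s^{\nu^i},
\]
stopped at $\tau$, are continuous local martingales. Comparison with It\^o's product
rule gives $\langle W^i,W^j\rangle_t=\delta_{ij}t$ up to $\tau$. As $V$ exhausts $E$, we
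have $\tau\uparrow\zeta$ by path continuity. On $\{\zeta<\infty\}$ the bracket stays
bounded, so $W$ has a limit at $\zeta$, and we continue it by an independent Brownian
motion. L\'evy's theorem completes the proof.
\end{proof}

\section{Muckenhoupt weights}\label{s3}

Let $E=\R^d$ and $m=\rho\phi\,dx$. The hypotheses of \cite[Theorem 3.4]{ST}, where
$d\ge3$, are the following.
\begin{itemize}
\item[($\alpha$)] $\phi$ is Borel measurable and positive a.e.
\item[($\beta$)] $\rho\in H^{1,1}_{loc}(\R^d)$ is positive a.e., and $\rho\phi$ is a
Muckenhoupt $A_2$ weight.
\item[($\gamma$)] (H) holds.
\item[(IBP)] (\ref{ibp}) holds with $\nu^j=\frac{\partial_j\rho}{2\rho}\,m+\nu^j_*$, where
$\nu^j_*=\sum_{k\in\Z}\nu^j_k$ and $\nu_*^j$, $\nu^j_k$ are signed Radon measures.
\item[($\delta$)] The restrictions of $\frac{\|\nabla\rho\|}{\rho}m$, $(\nu_*^j)^\pm$ and
$(\nu^j_k)^\pm$ to any bounded open set lie in $S_0$, and their potentials have
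continuous majorants.
\end{itemize}
The sum in (IBP) is understood without cancellation, that is,
$|\nu^j_*|=\sum_k|\nu^j_k|$ (see Remark \ref{r;sum}). The form is closable because
$(\rho\phi)^{-1}\in L^1_{loc}$ \cite[Section 3.1]{FOT}. Since $A_2$ weights are doubling,
$m(B_R)$ grows at most polynomially, and so the form is conservative
\cite[Theorem 4]{St1}.

\begin{thm}\label{t;A2}
Assume ($\alpha$)--($\delta$) and (IBP). Then for every $x\in\R^d$, $\P_x$-a.s.,
\[
X_t=x+W_t+\int_0^t\frac{\nabla\rho}{2\rho}(X_s)\,ds+\sum_{k\in\Z}L^k_t,\qquad t\ge0 .
\]
Here $W$ is a standard Brownian motion starting from zero, and the $j$-th component of
$L^k$ is the difference $A^{\nu^j_k}$ of strict PCAFs. The series converges absolutely
and locally uniformly in $t$.
\end{thm}
\begin{proof}
By Lemma \ref{l;trunc}(i) all measures in ($\delta$) belong to $\cS$. So Theorem
\ref{t;main} applies, with $\zeta=\infty$. Fix $j$, put $\mu=\sum_k|\nu^j_k|$, and write
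$\nu^j_k=b_k\mu$ with $\sum_k|b_k|\le1$. By dominated convergence,
\[
A^{\nu^j_*}_t=\int_0^t\sum_kb_k(X_s)\,dA^\mu_s=\sum_kA_t^{\nu^j_k}.\qedhere
\]
\end{proof}

\begin{remark}\label{r;sum}
The meaning of the sum in (IBP) is left implicit in \cite{ST}. In all their examples the
terms live on disjoint surfaces. Our proof only needs that $\sum_k|\nu_k^j|$ is the Revuz
measure of a strict PCAF, which is also what their summation lemma
\cite[Lemma 2.12]{ST} requires. Some such condition is necessary. Take Brownian motion in
$\R^3$, and let $\mu_n$ be the uniform measure of mass $2^{-n}$ on $\partial B_{2^{-n}}$.
Each $\mu_n$ has a bounded potential, and $\mu_0-\mu_0+\mu_1-\mu_1+\dots$ converges to
zero in total variation. But by scaling, $A^{\mu_n}_t$ has under $\P_0$ the law of
$A^{\mu_0}_{4^nt}$. So the terms of the corresponding series of functionals do not tend
to zero in probability.
\end{remark}

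\subsection{Skew reflection on spheres, hyperplanes and Lipschitz boundaries}\label{s31}

Condition ($\gamma$) is verified in \cite{ST} case by case. A standard tail estimate
gives it in general.

\begin{prop}\label{p;feller}
Condition ($\gamma$) holds for every $A_2$ weight.
\end{prop}
\begin{proof}
By \cite[Proposition 3.1, Corollary 4.2, Section 5]{St3} and doubling, $T_t$ has a
jointly continuous kernel with
\[
0\le p_t(x,y)\le c\,m(B_{\sqrt t}(x))^{-1}e^{-\|x-y\|^2/(ct)} .
\]
Put $P_t(x,dy)=p_t(x,y)\,m(dy)$. Summing over dyadic annuli and using doubling again, we
get for some $N$ and all $a\ge1$
\[
\sup_{x,t}P_t\big(x,\R^d\setminus B_{a\sqrt t}(x)\big)
\le c\sum_{n\ge0}(2^na)^Ne^{-4^na^2/c}=:\delta(a),
\]
and $\delta(a)\to0$ as $a\to\infty$. Hence $P_tf$ is continuous for bounded Borel $f$, so
the a.e.\ identities $P_t1=1$ and $P_{t+s}f=P_tP_sf$ hold everywhere. Moreover
\[
|P_tf(x)-f(x)|\le\sup_{y\in B_{a\sqrt t}(x)}|f(y)-f(x)|+2\delta(a)\sup|f| .
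\]
If $f$ is continuous and vanishes at infinity, it follows that $P_tf$ vanishes at
infinity and that $P_tf\to f$ uniformly as $t\to0$. Thus $(P_t)$ is a Feller semigroup,
and therefore the transition function of a Hunt process.
\end{proof}

We need two known inequalities. If a measure $\kappa$ satisfies
$\kappa(B_s(y))\le cs^{d-1}$ for all balls, then by \cite[Theorem 4.7]{MZ}
\begin{equation}\label{mz}
\int|w|\,d\kappa\le c\int\|\nabla w\|\,dx,\qquad w\in C^1_0(\R^d).
\end{equation}
For an $A_2$ weight there is, by \cite[Theorem 1.2]{FKS}, some $q>2$ with
\begin{equation}\label{fks}
\|v\|_{L^q(m)}\le c_R\|\nabla v\|_{L^2(m)},\qquad v\in C_0^\infty(B_R).
\end{equation}

\begin{cor}\label{c;power}
Let $\rho(x)=\|x\|^\alpha$ with $\alpha\in(1-d,d)$. Let $\phi\in BV_{loc}(\R^d)$ satisfy
$c^{-1}\le\phi\le c$ and $|D\phi|(B_s(y)\cap B_R)\le c_Rs^{d-1}$ for all $y,s,R$. Then (H)
holds, $\rho|D\phi|\in\cS$, and for every $x\in\R^d$, $\P_x$-a.s.,
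\[
X_t=x+W_t+\frac\alpha2\int_0^t\frac{X_s}{\|X_s\|^2}\,ds+A_t^{\rho D\phi/2},\qquad t\ge0 .
\]
\end{cor}
\begin{proof}
We have $\rho\phi\in A_2$, so (H) holds. Let $0\le w\in C_0^1(\R^d)$. The identity
$\dive(\|x\|^{\alpha-1}x)=(d+\alpha-1)\|x\|^{\alpha-1}$ gives
\[
(d+\alpha-1)\int w\,\|x\|^{\alpha-1}dx\le\int\|\nabla w\|\,\rho\,dx .
\]
The functions $\rho_\varepsilon=(\|x\|^2+\varepsilon)^{\alpha/2}$ converge to $\rho$
monotonically and in $H^{1,1}_{loc}$. Apply (\ref{mz}) to $w\rho_\varepsilon$ and
$\kappa=1_{B_R}|D\phi|$, and let $\varepsilon\downarrow0$. Together with the last display
this yields
\[
\int w\,d\mu\le c\int\|\nabla w\|\,dm,\qquad
\mu:=1_{B_R}\big(\|x\|^{\alpha-1}dx+\rho|D\phi|\big).
\]
Take $w=|\chi v|^r$, where $r=1+q/2>2$, $v\in\cC$, and $\chi\in\cC$ equals $1$ on $B_R$.
By the Cauchy--Schwarz inequality and (\ref{fks}),
\[
\int|v|^r\,d\mu\le c\,\|\chi v\|_{L^q(m)}^{q/2}\,\|\nabla(\chi v)\|_{L^2(m)}
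\le c\,\|v\|^r_{D(\E)} .
\]
So $\mu\in S_{00}$ by Lemma \ref{l;trunc}(ii). Letting $\varepsilon\downarrow0$ in the
product rule for $\rho_\varepsilon\phi$ gives (\ref{ibp}) with
$\nu=\frac12\phi\nabla\rho\,dx+\frac12\rho D\phi$. Now apply Theorem \ref{t;main}.
\end{proof}

\begin{remark}
(i) In \cite[Proposition 3.8, Theorems 3.9, 3.14]{ST}, $\phi$ is a step function. It
jumps from $\phi_k^-$ to $\phi_k^+$ across surfaces $\Sigma_k$ with unit normal $n_k$ and
surface measure $\sigma_k$, so that $D\phi=\sum_k(\phi_k^+-\phi_k^-)n_k\sigma_k$. The
surfaces are concentric spheres, parallel hyperplanes, or the boundary of one bounded
Lipschitz domain, and the jumps are locally summable. Since
$\sigma_k(B_s(y))\le cs^{d-1}$ uniformly in $k$, Corollary \ref{c;power} applies, and its
proof also gives $\rho\sigma_k\in\cS$. Let $\ell^k$ be the strict PCAF of
$\frac12(\phi_k^++\phi_k^-)\rho\sigma_k$. As in Theorem \ref{t;A2},
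\[
A^{\rho D\phi/2}_t=\sum_k\frac{\phi_k^+-\phi_k^-}{\phi_k^++\phi_k^-}
\int_0^tn_k(X_s)\,d\ell^k_s .
\]
The restrictions made in \cite{ST} for $\alpha\ge1$, that $x\neq0$ and that the Lipschitz
boundary avoid the origin, are therefore unnecessary.

(ii) For hyperplanes and spheres, $\phi$ is a function of $h(x)=x_d$ or $h(x)=\|x\|$, and
$\Sigma_k=\{h=a\}$. Write $\lambda_f=\frac12\dive(\rho\phi\nabla f)$. With $\sign(0)=0$,
the product rule for $BV$ functions of one variable gives
\[
\lambda_h=\tfrac12\Delta h\,m+\nabla h\cdot\nu,\qquad
\lambda_{|h-a|}=\sign(h-a)\,\lambda_h+\tfrac12(\phi_k^++\phi_k^-)\rho\sigma_k .
\]
Both total variations lie in $\cS$ by the preceding proof. Let $f$ be $h$ or $|h-a|$. For
cutoffs $\chi\in\cC$ we have
$\lambda_{\chi f}=\chi\lambda_f+f\lambda_\chi+\nabla\chi\cdot\nabla f\,m$, so Lemma
\ref{l;mart} applies to $\chi f$ and shows that $f(X)-A^{\lambda_f}$ is a local
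martingale. Comparing the finite variation parts in Tanaka's formula, we see that
$\ell^k$ is the symmetric semimartingale local time of $h(X)$ at $a$. This is the form in
which it appears in \cite[Proposition 3.8, Theorem 3.14(ii)]{ST}.
\end{remark}

\section{Weakly differentiable weights, with or without normal reflection}\label{s4}

Let $G$ be either $\R^d$ or a bounded open set with Lipschitz boundary. Let $\sigma$ be
the surface measure and $\eta$ the inward unit normal on $\partial G$, with $\sigma=0$ if
$G=\R^d$. Let $\rho\in C(\overline G)$ be positive a.e., with a weak gradient that is
integrable on bounded subsets of $G$. Put $m=1_G\rho\,dx$, and let $(\E,D(\E))$ be the
closure of (\ref{form}) on $C_0^\infty(\R^d)|_{\overline G}$. We assume
\begin{itemize}
\item[($\theta$)] $E\subset\overline G$ is relatively open,
$\capa(\overline G\setminus E)=0$, and (H) holds on $E$.
\item[($\kappa'$)] $\rho>0$ on $E$, and for each compact $K\subset E$ there is $p>d/2$
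with $\|\nabla\rho\|\in L^p(K\cap G,dx)$.
\end{itemize}
Removing a closed set of capacity zero does not change the form, and the test functions
with compact support in $E$ remain a core \cite[Theorem 4.4.3]{FOT}. So we are in the
setting of Section \ref{s2}.

\begin{thm}\label{t;refl}
Assume ($\theta$) and ($\kappa'$). Then $\frac12\rho\sigma$, restricted to $E$, is the
Revuz measure of a strict PCAF $\ell$, and for every $x\in E$, $\P_x$-a.s.,
\[
X_t=x+W_t+\int_0^t\frac{\nabla\rho}{2\rho}(X_s)\,ds+\int_0^t\eta(X_s)\,d\ell_s,
\qquad t<\zeta ,
\]
with $W$ as in Theorem \ref{t;main}. If $G$ is bounded, then $\zeta=\infty$ $\P_x$-a.s.
\end{thm}
\begin{proof}
The Gauss--Green formula for $\rho g$ gives (\ref{ibp}) with
$\nu=\frac12\nabla\rho\,dx+\frac12\eta\rho\sigma$.

Let $K\subset E$ be compact. Choose $\chi\in C_0^\infty(\R^d)$ with $\chi=1$ on $K$ and
$\supp(\chi)\cap\overline G\subset E$. On the latter compact set $\rho$ is bounded above
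and away from zero. Hence $\|\chi v\|_{H^{1,2}(G)}\le c\|v\|_{D(\E)}$ for $v\in\cC$.

Let $p'$ be conjugate to the exponent $p$ in ($\kappa'$). Since $p>d/2$, there is $r>2$
with
\[
rp'<\frac{2d}{d-2},\qquad r<\frac{2(d-1)}{d-2},
\]
both bounds being $\infty$ for $d=2$. By the Sobolev and trace theorems
\cite[Chapter 2]{Ne}, $H^{1,2}(G)$ is mapped continuously into $L^{rp'}(G)$ and into
$L^r(\sigma)$. Therefore
\[
\int_K|v|^r\,d|\nu^j|
\le\|\nabla\rho\|_{L^p(K\cap G)}\,\|\chi v\|^r_{L^{rp'}(G)}+c\,\|\chi v\|^r_{L^r(\sigma)}
\le c\,\|v\|_{D(\E)}^r ,
\]
and the same bound holds with $\|\nabla\rho\|\,dx$ or $\rho\sigma$ in place of $|\nu^j|$.
By Lemma \ref{l;trunc}(ii) these measures belong to $\cS$, and Theorem \ref{t;main}
applies.

If $G$ is bounded, then $1\in D(\E)$ and $\E(1,1)=0$, so $\E$ is conservative.
\end{proof}

\begin{remark}
(i) Theorem \ref{t;refl} contains \cite[Theorem 5.12]{ST}. There $G$ is bounded,
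($\theta$) is assumed, and $\rho=\xi^2\in C(\overline G)$ with $\xi\in H^{1,2}(G)$.
Moreover $E$ is an increasing union of open Lipschitz sets, on each of which $\rho$ is
bounded away from zero and, if $d\ge4$, $\|\nabla\rho\|\in L^p$ for some $p>d/2$. For
$d\le3$ we may take $p=2$, since $\nabla\rho=2\xi\nabla\xi$ and $\xi$ is bounded. Thus
($\kappa'$) holds.

(ii) It also contains \cite[Theorem 4.4]{ST}. There $G=\R^d$,
$\rho\in H^{1,1}_{loc}(\R^d)$ is positive a.e., and
$\|\nabla\rho\|/\rho\in L^{p}_{loc}(m)$ for some $p>d$. The process in that theorem is the
one constructed in \cite{AKR}. By
\cite[Theorem 1.1, Corollary 2.2, Proposition 3.2, Lemma 4.1]{AKR}, $\rho$ has a
continuous version and ($\theta$) holds with $E=\{\rho>0\}$. Condition ($\kappa'$) is then
immediate.
\end{remark}

\end{document}
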